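\documentclass[twoside,10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\A{\mathbb{A}}
\def\O{\mathcal{O}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{On Stably Free Modules and Pencils of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fasel, Rao and Swan: over a normal affine algebra of dimension $d$ over an algebraically closed field in which $(d-1)!$ is invertible, assumed smooth if $d=3$, stably free modules of rank $d-1$ are free. The main step is the divisibility of the symplectic $K_1$ of a smooth affine surface, which we deduce from the divisibility of Jacobians of curves. Higher $K$-groups, spectral sequences and \'etale cohomology do not appear.
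\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $R$ be an affine algebra of dimension $d$ over an algebraically closed field $k$. A stably free $R$-module of large rank is free. Rank $>d$ suffices by the cancellation theorem of Bass \cite{Bass68}, and Suslin showed that rank $d$ suffices as well \cite{Suslin77}. On the other hand, Mohan Kumar found smooth algebras with non-free stably free modules of rank $d-2$ \cite{Kumar}. The remaining rank was treated by Fasel for smooth threefolds \cite{Fasel11}, and then by Fasel, Rao and Swan \cite{FRS}. The purpose of this article is to give a simpler proof of their result (Theorem \ref{main} below).

\begin{thm*}
Let $k$ be an algebraically closed field with $(d-1)!\in k^\times$, and let $R$ be a normal affine $k$-algebra of dimension $d$, which is smooth if $d=3$. Then stably free $R$-modules of rank $d-1$ are free.
\end{thm*}

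The case $d=3$ also follows from the classification of vector bundles on threefolds that Asok and Fasel obtained by $\A^1$-homotopy theory \cite{AF}. Fasel's cancellation theorem for all projective modules of rank $d-1$ in the smooth case \cite{Fasel21} takes the divisibility result of \cite{FRS} as an input, and the recent version of the theorem over the reals \cite{BFL} adapts the original argument. That argument has the following steps.

\begin{enumerate}[$\bullet$]
\item The module is given by a unimodular row of length $d$. Bertini's theorem reduces to a row of length $3$ over a smooth threefold $B$. By a theorem of Rao and van der Kallen \cite{RvdK}, such rows are detected by the elementary symplectic Witt group $W_E(B)$.
\item The group $W_E(B)$ is identified with a reduced higher Grothendieck-Witt group.
\item This group is identified with $H^2(B,K_3)$. One uses a Gersten spectral sequence, Suslin's theorems on $K_2Sp$ and on torsion in $K_2$, and Milnor's conjecture on quadratic forms.
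\item The group $H^2(B,K_3)$ is divisible prime to the characteristic, by the Merkurjev-Suslin theorem, Bloch-Ogus theory and the bound on the \'etale cohomological dimension of affine varieties.
\item Hence one entry of the row can be made a $(d-1)!$-th power, and such a row is completable by \cite{Suslin77}.
\end{enumerate}

We keep the first and the last step. We replace the three others by an argument on a surface, where $n=(d-1)!$:

\begin{enumerate}[$\bullet$]
\item We cut once more, down to a smooth surface $\Spec A$. What is left of the row is a unimodular pair $(b,a)$, that is, a curve $b=0$ with a unit $a$ on it. It has a class $[b,a]$ in $K_1Sp(A)$.
\item After elementary operations, the curves $b=t$ form a pencil which is smooth near $t=0$, also at infinity. Dividing by $2n$ in the relative Jacobian, we spread the Kummer class of $a$ over a finite cover $T$ of the $t$-line.
\item Each divisor on $T$ that avoids the bad fibres then defines an element of $K_1Sp(A)/n$, and one point of $T$ gives $[b,a]$. This element depends only on the class of the divisor in a ray class group of the affine curve $T$. That group is $n$-divisible, so $[b,a]\in nK_1Sp(A)$.
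\item An explicit alternating matrix carries this information back to the threefold.
\end{enumerate}

Apart from the results used in the first and last steps of \cite{FRS}, we need only the basic properties of $K_1Sp$, resolution of singularities for surfaces, and Jacobians of curves.

Several ideas are borrowed. The passage from a unimodular row to the symplectic $K_1$ of a subvariety is Suslin's, who used a curve to treat rank $d$ \cite{Suslin82}. Playing a divisible Picard group against a group of finite exponent is Suslin's rigidity argument \cite{Suslin83}; for relative Picard groups see \cite{SuVo}. Pencils are used in a similar spirit in Bloch's proof of Roitman's theorem \cite{Bloch}. The symbols of Section \ref{symp} are matrix versions of symplectic Mennicke symbols \cite{BMS}, and their relation with linking forms belongs to the localization theory of quadratic forms \cite{Karoubi}. What is new here, as far as we know, is the direct proof that $K_1Sp(A)$ is divisible, and the resulting route to the theorem.

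Section \ref{symp} contains the linear algebra and Section \ref{pencil} the geometry. They are combined in Section \ref{div} to prove the divisibility of $K_1Sp(A)$. The main theorem is deduced in Section \ref{principal}.

\subsection{Conventions}
The field $k$ is algebraically closed. Its characteristic is not $2$, which is automatic in the main theorem when $d\geq 3$. Rings are commutative noetherian $k$-algebras, and projective modules are finitely generated. The dual of a module or of a map is denoted by a star. We write $Um_r(R)$ for the set of unimodular rows of length $r$, and $v\sim w$ when two rows lie in the same orbit of the elementary group $E_r(R)$. By Bass's stable range theorem \cite[Chapter V, \S 3]{Bass68}, there is only one orbit if $r\geq \dim R+2$.

\section{The symplectic $K_1$}\label{symp}

\subsection{Symbols}
Let $A$ be a ring. For a projective module $F$, let $H(F)=F\oplus F^*$ carry the alternating form $\langle (x,\xi),(y,\eta)\rangle=\eta(x)-\xi(y)$. An automorphism $\epsilon$ of $F$ gives the isometry $H(\epsilon)=\epsilon\oplus(\epsilon^*)^{-1}$.

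The group $K_1Sp(A)=Sp(A)/ESp(A)$ is abelian, and we write it additively. Every isometry $\sigma$ of $H(F)$ has a class $[\sigma]\in K_1Sp(A)$, obtained by completing $F$ to a free module. This class is additive for composition and for orthogonal sums. It vanishes on $\left(\begin{smallmatrix}1&\kappa\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\ \kappa'&1\end{smallmatrix}\right)$, where $\kappa:F^*\to F$ and $\kappa':F\to F^*$ are symmetric (see \cite{Bass73}).

Let $\beta:F\to F$ and $\gamma:F\to F^*$ be maps such that $\beta^*\gamma$ is symmetric and $\binom{\beta}{\gamma}:F\to H(F)$ is split injective. The image is a Lagrangian summand, and so has a Lagrangian complement. Therefore $\binom{\beta}{\gamma}$ is the first column of an isometry $\sigma$ of $H(F)$. This isometry is unique up to right multiplication by some $\left(\begin{smallmatrix}1&\kappa\\0&1\end{smallmatrix}\right)$, so we may put
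$$[\beta,\gamma]:=[\sigma]\in K_1Sp(A).$$
For $\kappa,\kappa'$ symmetric and $\epsilon_1,\epsilon_2\in GL(F)$, the definition gives
\begin{gather}
[\beta\oplus\beta',\gamma\oplus\gamma']=[\beta,\gamma]+[\beta',\gamma'],\label{s1}\\
[\beta+\kappa\gamma,\gamma]=[\beta,\gamma]=[\beta,\gamma+\kappa'\beta],\qquad [1,\kappa']=0,\label{s2}\\
[\epsilon_1^{-1}\beta\epsilon_2,\epsilon_1^*\gamma\epsilon_2]=[\beta,\gamma]-[H(\epsilon_1)]+[H(\epsilon_2)].\label{s3}
\end{gather}
When $F=A$, the symbol $[b,a]$ is the class of any matrix of $SL_2(A)$ with first column $\binom{b}{a}$. Note that $[b,1]=[1,1]=0$ by \eqref{s2}.

If $\dim A\leq 2$, every element of $K_1Sp(A)$ is a symbol $[b,a]$. This is the usual surjective stability: for $r\geq 2$ the group $ESp_{2r}(A)$ is transitive on $Um_{2r}(A)$, because it has the same orbits as $E_{2r}(A)$ (\cite[Lemma 5.5]{SV}, \cite[Theorem 3.9]{Gupta}).

The next lemma plays the role that Rao's antipodal lemma has in \cite[\S 7]{FRS}.

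\begin{lem}\label{power}
If $(b,a)\in Um_2(A)$ and $n>0$ is even, then $n[b,a]=[b,a^n]$.
\end{lem}

\begin{proof}
For a symmetric $r\times r$ matrix $Q$ that is invertible modulo $b$, put $\{Q\}=[bI_r,Q]$. This is additive in $Q$ by \eqref{s1}, and depends only on $Q$ modulo $b$ by \eqref{s2}. Since elementary matrices lift to $A$, formula \eqref{s3} shows that $\{\epsilon^tQ\epsilon\}=\{Q\}$ for $\epsilon\in E_r(A/(b))$.

We work modulo $b$, where $a$ is a unit. Let $\delta=\diag(a,1)$, and choose $\nu\in SL_2(k)$ whose columns are isotropic for $x^2+y^2$. Then $\epsilon=\nu\delta\nu^{-1}$ satisfies $\epsilon^t\epsilon=aI_2$. Moreover $\epsilon\in\delta E_2(A/(b))$, because $\delta$ normalizes $E_2$. Hence $2\{a\}=\{\delta^2\}=\{a^2\}$. Using $\diag(a,a^{-1})\in E_2(A/(b))$, we also get $\{a^{2j}\}+\{a^2\}=\{a^{2j+2}\}$. The lemma follows by induction.
\end{proof}

\subsection{Linking forms}
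Now let $A$ be a domain with fraction field $K$. We call a module $N$ \emph{square} if it has a presentation
$$0\longrightarrow F\overset{\beta}{\longrightarrow}F\overset{p}{\longrightarrow}N\longrightarrow 0$$
with $F$ projective. A \emph{linking form} on $N$ is a symmetric bilinear map $\ell:N\times N\to K/A$ whose adjoint $N\to\Hom(N,K/A)$ is bijective.

Given such $\beta$ and $\ell$, lift $\ell$ to a symmetric map $\rho:F\to F^*\otimes K$. This is possible because $\mathrm{Sym}^2F$ is projective. Then $\gamma=\rho\beta$ maps $F$ into $F^*$, and $\beta^*\gamma$ is symmetric. The map $\beta^*$ identifies $\Hom(N,K/A)$ with $F^*/\beta^*F^*$, and under this identification the adjoint of $\ell$ is induced by $\beta^*\rho=\gamma^*$. Thus $F^*=\beta^*F^*+\gamma^*F$, which means that $\binom{\beta}{\gamma}$ is split injective. We put
$$[\beta;\ell]:=[\beta,\rho\beta].$$
By \eqref{s2}, this does not depend on $\rho$.

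\begin{lem}\label{linking}
Let $N$ be a square module presented by $\beta$, and let $\ell$ be a linking form on $N^{\oplus n}$. Then the class
$$\langle N,\ell\rangle:=[\beta^{\oplus n};\ell]\ \in\ K_1Sp(A)/n$$
does not depend on the presentation. In particular it is invariant under isomorphisms of $N$. Moreover $\langle N\oplus N',\ell\perp\ell'\rangle=\langle N,\ell\rangle+\langle N',\ell'\rangle$.
\end{lem}

\begin{proof}
Let $(F_1,\beta_1,p_1)$ and $(F_2,\beta_2,p_2)$ be two presentations. By \eqref{s1} and \eqref{s2}, we may replace $\beta_1$ by $\beta_1\oplus 1$ and $\beta_2$ by $1\oplus\beta_2$, both acting on $F=F_1\oplus F_2$. Each $p_i$ factors through the other, so the new surjections $(p_1,0)$ and $(0,p_2)$ both differ from $(p_1,p_2)$ by a triangular automorphism of $F$.

We may therefore assume that $F_1=F_2=F$ and $p_2=p_1\epsilon_1$ with $\epsilon_1\in GL(F)$. Then $\beta_1$ and $\epsilon_1\beta_2$ are two isomorphisms of $F$ onto $\ker p_1$, so $\beta_2=\epsilon_1^{-1}\beta_1\epsilon_2$ with $\epsilon_2\in GL(F)$. Applying \eqref{s3} on $F^{\oplus n}$, we see that the two symbols differ by $n[H(\epsilon_2)]-n[H(\epsilon_1)]$. Additivity follows from \eqref{s1}.
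\end{proof}

\section{A pencil of curves}\label{pencil}

We begin with a simple case of Swan's Bertini theorem \cite{Swan}.

\begin{lem}\label{bertini}
Let $R$ be an affine algebra and $(h,a)\in Um_2(R)$. Suppose that $R_h$ is smooth of pure dimension $e$. Then there is $f\in R$ such that $R/(a+fh)$ is zero or smooth of pure dimension $e-1$.
\end{lem}

\begin{proof}
For any $f$, the element $h$ is a unit modulo $a+fh$. If $x_1,\ldots,x_r$ generate $R$, then $(x_1,\ldots,x_r,a/h)$ is an immersion of $\Spec R_h$ into $\A^{r+1}$. A general hyperplane section has an equation $a/h+f=0$ with $f\in R$, and Bertini's theorem applies to it.
\end{proof}

The following proposition spreads a unit from one curve of a surface to the neighbouring ones, in the form of a symmetric matrix.

\begin{prop}\label{spread}
Let $A$ be a smooth affine domain of dimension $2$, let $n\geq 1$ be invertible in $k$, and let $x\in K_1Sp(A)$. One can write $x=[b,a]$, with $b\notin k$, so that the following holds. Make $A$ a $k[t]$-algebra by $t\mapsto b$. Then there exist
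\begin{enumerate}[$\bullet$]
\item a Dedekind domain $\Gamma\supset k[t]$, finite over $k[t]$, with a maximal ideal $\m_0\ni t$,
\item a polynomial $s\in k[t]$ with $s(0)=1$, such that $\Gamma_s$ is \'etale over $k[t]_s$,
\item an invertible module $L$ over $A'=A_s\otimes_{k[t]}\Gamma$, and a nondegenerate symmetric bilinear form $\phi$ on $L^{\oplus n}$,
\end{enumerate}
with these two properties:
\begin{enumerate}[(i)]
\item the $A'$-module $L^{\oplus 2n}$ is free;
\item the module $L/\m_0L$ over $A'/\m_0A'=A/(b)$ has a generator in which $\phi$ has the matrix $\diag(a,1,\ldots,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the pencil.} Let $S=\Spec A$ and write $x=[b,a]$. By \eqref{s2}, we may add a multiple of $b$ to $a$, and a multiple of $a$ to $b$. By Lemma \ref{bertini}, we may thus assume that the subscheme $D=\{a=0\}$ is a smooth curve, possibly empty.

By resolution of singularities for surfaces and for curves on them (\cite{Lipman}, \cite[V.3.9]{Hartshorne77}), $S$ has a smooth projective compactification $\overline S$ such that the closure $\overline D$ meets the reduced boundary $\partial=\overline S\setminus S$ transversally, at smooth points of $\partial$. Since $S$ is affine, $\partial$ is the support of an effective ample divisor $Z$ (Goodman's theorem, \cite[Theorem II.4.2]{Hartshorne70}).

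We view sections of $\O(mZ)$ as elements of $A$. Take $m$ so large that the sections $1$ and $b$ vanish along $\partial$, and that $mZ-\overline D$ is very ample. Let $w$ be a general section of $\O(mZ)$ vanishing on $\overline D$. As an element of $A$, it is a multiple of $a$. Its divisor is the sum of $\overline D$ and a general member of $|mZ-\overline D|$. So the zero scheme of $w|_\partial$ consists of distinct reduced points $p_1,\ldots,p_r$, with $r\geq 1$, in the smooth locus of $\partial$. The curve $\{b+w=0\}\subset S$ misses $D$. It is smooth by Bertini's theorem, since the sections vanishing on $\overline D$ already define an immersion of $S\setminus D$.

Replace $b$ by $b+w$. For every $\tau\in k$, the section $b-\tau$ restricts to $w|_\partial$ on $\partial$. Its divisor $\overline C_\tau$ therefore meets $\partial$ exactly in the points $p_j$, and is smooth at these points. It is connected because it is ample. These curves form a flat projective family
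$$\mathcal C=\{b=t\}\subset\overline S\times\A^1\longrightarrow\A^1,$$
whose total space is the union of $S$ and of the sections $P_j=\{p_j\}\times\A^1$. As $\overline C_0$ is smooth, the family is smooth over a neighbourhood $U=\{s\neq 0\}$ of $0$. We normalize $s(0)=1$, and we shall shrink $U$ twice more.

\emph{Step 2: a root.} The function $a$ is a unit on $C=\overline C_0\cap S$, so its divisor on $\overline C_0$ has the form $\sum m_jp_j$. The line bundle $\mathcal N=\O(-\sum m_jP_j)$ on $\mathcal C_U$ is then trivial on $\overline C_0$. It defines a section of the relative Jacobian $J\to U$ that vanishes at $0$. Multiplication by $2n$ on the abelian scheme $J$ is finite \'etale \cite[\S\S 7.3, 9.4]{BLR}. The preimage of our section is therefore a finite \'etale cover of $U$. Let $T_U$ be its connected component through the origin $\m_0$ of $J_0$, and let $T=\Spec\Gamma$ be the normalization of $\A^1$ in $T_U$.

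Since $\mathcal C$ has a section, the tautological point of $J(T_U)$ is represented by a line bundle $\overline L$ on $\mathcal C_U\times_UT_U$ \cite[\S 8.1]{BLR}. It is trivial on the fibre $\overline C_0$ over $\m_0$. We have $\overline L^{\otimes 2n}\simeq\mathcal N$ up to a line bundle coming from $T_U$, and the latter becomes trivial when we shrink $U$.

Let $L$ be the restriction of $\overline L$ to $\Spec A'$. As $\mathcal N$ equals $\O$ away from the $P_j$, we obtain an isomorphism $\lambda:L^{\otimes 2n}\to A'$. Let $l$ be a nowhere vanishing section of $\overline L$ on the fibre over $\m_0$. Then $\lambda(l^{2n})$ is a rational function on $\overline C_0$ with divisor $\sum m_jp_j$. After scaling $l$ by a constant, we have
$$\lambda(l^{2n})=a\quad\text{in }A/(b).$$

\emph{Step 3: the form.} The fibre of the irreducible surface $\Spec A'$ over $t=0$ is a disjoint union of copies of the irreducible curve $C$. We keep the name $C$ for the copy over $\m_0$. Choose $l_1\in L$ restricting to $l$ on $C$, and to a nonzero section on each other copy. Its zero set $Y$ has dimension at most $1$, misses $C$, and has finitely many points over $t=0$. By the Chinese remainder theorem, there is $l_2\in L$ that vanishes on $C$, but neither at any of these points nor on a whole component of $Y$. The common zeros of $l_1$ and $l_2$ are finite in number, and none lies over $0$. Shrinking $U$, we may assume that there are none.

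For each $j\geq 1$ we then have the split exact Koszul sequence
$$0\longrightarrow A'\xrightarrow{\ (-l_2^j,\;l_1)\ }L^{\otimes j}\oplus L\xrightarrow{\ (y,z)\,\mapsto\, l_1y+l_2^jz\ }L^{\otimes(j+1)}\longrightarrow 0.$$
On $C$, with the powers of $L$ trivialized by $l$, the two maps are the inclusion of the second factor and the projection to the first. The obvious splitting on $C$ lifts to $A'$. By induction we get isomorphisms
$$L^{\oplus j}\simeq L^{\otimes j}\oplus (A')^{\oplus(j-1)}$$
which restrict to the identity on $C$. The case $j=2n$ gives (i). For $j=n$, let $\phi$ correspond to the orthogonal sum of $\lambda:L^{\otimes n}\times L^{\otimes n}\to A'$ and of the standard form on $(A')^{\oplus(n-1)}$. It satisfies (ii).
\end{proof}

\section{Divisibility of $K_1Sp$}\label{div}

\begin{thm}\label{divisible}
Let $A$ be a smooth affine algebra of pure dimension $2$, and let $n\geq 1$ be invertible in $k$. Then $K_1Sp(A)=nK_1Sp(A)$.
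\end{thm}

\begin{proof}
We may assume that $A$ is a domain, with fraction field $K$. Let $x\in K_1Sp(A)$, and take the data given by Proposition \ref{spread}. The group $\Pic(\Gamma)$ is divisible: since $\Spec\Gamma$ is an affine curve, this group is a quotient of the group of $k$-points of the Jacobian of its smooth completion.

\emph{Step 1: a lattice.} As $A'$ is finite \'etale over $A_s$, the module $L$ is projective over $A_s$, and the form $\Tr_{A'/A_s}\circ\phi$ is nondegenerate. Choose a finitely generated $A\otimes_{k[t]}\Gamma$-submodule of $L$ which generates $L$ over $A_s$, and let $M$ be its bidual as an $A$-module. Then $\Gamma$ acts on $M$, and $M_s=L$. Being reflexive over a regular ring of dimension $2$, the module $M$ is projective over $A$.

Put $F=M^{\oplus n}$. For $m$ large,
$$\Lambda=s^m\Tr_{A'/A_s}\circ\phi$$
is a symmetric form on $F$ with values in $A$, for which the elements of $\Gamma$ are self-adjoint. The map $\Lambda:F\to F^*$ becomes invertible when $s$ is inverted. Fix $q\geq 1$ such that $s^q\Lambda^{-1}$ maps $F^*$ into $F$.

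Every nonzero element of $\Gamma$ divides a nonzero polynomial in $t$, and so acts invertibly on $M\otimes_AK$. Hence, for a nonzero ideal $\m\subset\Gamma$, the module $\m M\simeq\m\otimes_\Gamma M$ is projective over $A$.

\emph{Step 2: the modules $M/\m M$ are square.} Let $\chi(\m)=[M]-[\m M]\in K_0(A)$. The isomorphisms $\m\oplus\m'\simeq\m\m'\oplus\Gamma$ show that $\chi$ defines a homomorphism on $\Pic(\Gamma)$. Suppose that $\m$ is maximal, prime to $s$, and lies over $t=\tau$. Property (i) gives
$$(M/\m M)^{\oplus 2n}\simeq(A/(b-\tau))^{\oplus 2n},$$
so $2n\chi(\m)=0$. Such ideals generate the divisible group $\Pic(\Gamma)$, and therefore $\chi=0$. Thus $\m M$ is stably isomorphic to $M$ for every nonzero ideal $\m$, and $M/\m M$ is square.

\emph{Step 3: an invariant of ideals.} Let $\m$ be a nonzero ideal prime to $s$. Choose a generator $\varpi$ of the cyclic module $\m^{-1}/\Gamma$, and define a symmetric form on $(M/\m M)^{\oplus n}=F/\m F$ by
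$$\ell_\varpi(y,z)=\Lambda(\varpi y,z)\in K/A.$$
Another generator differs from $\varpi$ by a unit of $\Gamma/\m$. This unit is a square, since $k$ is algebraically closed and $2\in k^\times$. So $\ell_\varpi$ is well defined up to an automorphism of $M/\m M$. If $\m$ and $\m'$ are coprime, then $\varpi+\varpi'$ is a generator for $\m\m'$, and $\ell_{\varpi+\varpi'}=\ell_\varpi\perp\ell_{\varpi'}$.

Each $\ell_\varpi$ is a linking form. Indeed, if $\m=g\Gamma$ and $\varpi=1/g$, the adjoint is the map $F/gF\to F^*/g^*F^*$ induced by $\Lambda$. It is bijective because $s$ acts invertibly on both sides. In general, $\m\m'$ is principal for some $\m'$ prime to $\m$ and to $s$, so $\ell_\varpi$ is an orthogonal summand of a linking form.

By Lemma \ref{linking}, we get a well-defined element
$$\Psi(\m)=\langle M/\m M,\ell_\varpi\rangle\in K_1Sp(A)/n.$$
It has three properties:
\begin{enumerate}[(a)]
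\item $\Psi(\m\m')=\Psi(\m)+\Psi(\m')$ if $\m$ and $\m'$ are coprime;
\item $\Psi(g\Gamma)=0$ if $g\in\Gamma$ is nonzero and $g\equiv 1\pmod{s^q}$;
\item $\Psi(\m_0)$ is the class of $x$.
\end{enumerate}
Property (a) is the additivity in Lemma \ref{linking}.

For (b), use the presentation $g:M\to M$ and the lift $\rho=\Lambda g^{-1}$. They show that $\Psi(g\Gamma)$ is the class of $[g,\Lambda]$. The map $\kappa=(g-1)\Lambda^{-1}$ is symmetric and sends $F^*$ into $F$. Since $g=1+\kappa\Lambda$, formula \eqref{s2} gives $[g,\Lambda]=[1,\Lambda]=0$.

For (c), note that $\Gamma/t\Gamma$ is a product of copies of $k$. Let $e\in\Gamma$ take the value $1$ at $\m_0$ and $0$ at the other points over $0$, and take $\varpi=e/t$. For $z\in A'$, the residue of $\Tr(ez)$ modulo $b$ is the image of $z$ in $A'/\m_0A'=A/(b)$. Also $s\equiv 1\pmod b$. By property (ii), $\ell_\varpi$ is then the form $b^{-1}\diag(a,1,\ldots,1)$ on $(A/(b))^{\oplus n}$. Using the presentation $b:A\to A$, we find that $\Psi(\m_0)$ is the class of $[b,a]+(n-1)[b,1]=x$.

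\emph{Step 4: rigidity.} Let $G$ be the ray class group of $\Gamma$ modulo $s^q$. This is the group of fractional ideals prime to $s$, modulo the principal ones with a generator congruent to $1$ modulo $s^q$. There is an exact sequence
$$(\Gamma/s^q\Gamma)^\times\longrightarrow G\longrightarrow\Pic(\Gamma)\longrightarrow 0.$$
The group on the left is $n$-divisible by Hensel's lemma, so $G=nG$. Write the class of $\m_0$ as $nu$ with $u\in G$.

By the Chinese remainder theorem, every class in $G$ contains an integral ideal prime to any given nonzero ideal. Choose $\m'$ in the class $u$, and $\m_1,\ldots,\m_n$ in the class $-u$, so that $\m_0,\ldots,\m_n,\m'$ are pairwise coprime. The ideals $\m_0\m_1\cdots\m_n$ and $\m_j\m'$, for $1\leq j\leq n$, are trivial in $G$. By (a) and (b),
$$\Psi(\m_0)=-\sum_{j=1}^n\Psi(\m_j)=n\Psi(\m')=0.$$
By (c), this says that $x\in nK_1Sp(A)$.
\end{proof}

\section{The main theorem}\label{principal}

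A row $v\in Um_d(R)$ defines a surjection $R^d\to R$. Its kernel is free exactly when $v$ is \emph{completable}, that is, when $v$ is the first row of an invertible matrix. We use two results of Suslin.

\begin{thm}[{\cite[Theorems 1 and 2]{Suslin77}}]\label{suslin}
\leavevmode
\begin{enumerate}[(i)]
\item Over an affine $k$-algebra $R$, stably free modules of rank at least $\dim R$ are free.
\item Over any ring, a unimodular row of length $d$ is completable if one of its entries is a $(d-1)!$-th power.
\end{enumerate}
\end{thm}

For a ring $B$, the group $W_E(B)$ of \cite[\S 3]{SV} consists of alternating matrices of Pfaffian $1$, taken up to elementary congruence and up to addition of copies of $\psi_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Its group law is the orthogonal sum $\perp$. For $v\in Um_3(B)$, all alternating $4\times 4$ matrices of Pfaffian $1$ with first row $(0,v)$ have the same class $V(v)\in W_E(B)$, the Vaserstein symbol of $v$ \cite[\S 5]{SV}. As in \cite{FRS}, we rely on the following result of Rao and van der Kallen.

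\begin{thm}[{\cite[Corollary 3.5]{RvdK}}]\label{rvdk}
Let $B$ be a smooth affine $k$-algebra of dimension $3$, and let $v,v'\in Um_3(B)$. If $V(v)=V(v')$, then $v\sim v'$.
\end{thm}

The next lemma lets us return from a surface to a threefold.

\begin{lem}\label{lift}
Let $B$ be a smooth affine algebra of dimension $3$, let $c\in B$ be a nonzerodivisor, and let $A=B/(c)$. If $(c,b,a)$ and $(c,b',a')$ are unimodular rows over $B$ with $[b,a]=[b',a']$ in $K_1Sp(A)$, then $(c,b,a)\sim(c,b',a')$.
\end{lem}

\begin{proof}
Fix $i\in k$ with $i^2=-1$, and let $\psi=\psi_2\perp\cdots\perp\psi_2$, of size $2r$. For a matrix $\sigma\in M_{2r}(B)$ that is symplectic modulo $c$, consider the alternating matrix over $B$
$$\Omega(\sigma)=\begin{pmatrix}c\psi&i\sigma^t\\-i\sigma&c^{-1}(\psi-\sigma\psi\sigma^t)\end{pmatrix}.$$
Over $B_c$ we have
$$\Omega(\sigma)=X^t(c\psi\perp c^{-1}\psi)X,\qquad X=\begin{pmatrix}1&ic^{-1}\psi^{-1}\sigma^t\\0&1\end{pmatrix},$$
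so $\Omega(\sigma)$ has Pfaffian $1$. Its class in $W_E(B)$ behaves as follows.
\begin{enumerate}[$\bullet$]
\item It depends only on $\sigma$ modulo $c$. Indeed, changing the lift multiplies $X$ on the right by an elementary matrix over $B$.
\item It is unchanged when $\sigma$ is replaced by $\epsilon\sigma$ with $\epsilon\in ESp_{2r}(B)$, because $\Omega(\epsilon\sigma)=(1\perp\epsilon)\Omega(\sigma)(1\perp\epsilon)^t$.
\item It is additive, because $\Omega(\sigma\perp\sigma')$ and $\Omega(\sigma)\perp\Omega(\sigma')$ differ by an even permutation of the basis.
\end{enumerate}

Now take $\sigma,\sigma'\in M_2(B)$ of determinant $1$ modulo $c$, with first columns $\binom{b}{a}$ and $\binom{b'}{a'}$. By hypothesis, $\sigma\perp I\equiv\epsilon(\sigma'\perp I)\pmod c$ for some identity matrix $I$ and some elementary symplectic matrix $\epsilon$, which we can lift to $B$. Cancelling $\Omega(I)$, we see that $\Omega(\sigma)$ and $\Omega(\sigma')$ have the same class in $W_E(B)$. Their first rows are $(0,c,ib,ia)$ and $(0,c,ib',ia')$. Theorem \ref{rvdk} gives $(c,ib,ia)\sim(c,ib',ia')$. The lemma follows, since $\diag(1,i,i)$ normalizes $E_3(B)$.
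\end{proof}

\begin{thm}\label{main}
Let $k$ be an algebraically closed field with $(d-1)!\in k^\times$, and let $R$ be a normal affine $k$-algebra of dimension $d$, which is smooth if $d=3$. Then stably free $R$-modules of rank $d-1$ are free.
\end{thm}

\begin{proof}
Stably free modules of rank at most $1$ are free, so we assume $d\geq 3$. Then $n=(d-1)!$ is even, and the characteristic is not $2$. The ring $R$ is a finite product of domains, and Theorem \ref{suslin}(i) disposes of the factors of dimension less than $d$. So we may assume that $R$ is a domain. Let $P$ be stably free of rank $d-1$. By Theorem \ref{suslin}(i) again, $P\oplus R$ is free, so $P$ is the kernel of a unimodular row $v=(a_1,\ldots,a_d)$. We must show that $v$ is completable, and we may change it by elementary operations.

Let $J$ be the ideal of the singular locus of $R$. By normality, $\dim R/J\leq d-2$. By Bass's theorem we may therefore assume that $v\equiv(0,\ldots,0,1)\pmod J$. Write $\sum a_ja_j'=1$ and put $h=\sum_{j<d}a_ja_j'$. Then $(h,a_d)$ is unimodular, and $R_h$ is smooth because $h\in J$. By Lemma \ref{bertini}, after adding a multiple of $h$ to $a_d$, the ring $R/(a_d)$ is zero or smooth of pure dimension $d-1$. We repeat this over the successive quotients, with $a_{d-1},\ldots,a_3$. If one of the quotients is zero, then $(a_3,\ldots,a_d)$ is unimodular and $v\sim(1,0,\ldots,0)$. Otherwise
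$$B=R/(a_4,\ldots,a_d)\qquad\text{and}\qquad A=B/(a_3)$$
are smooth of pure dimensions $3$ and $2$. (For $d=3$ we have $B=R$, which is smooth by hypothesis.) In particular $a_3$ is a nonzerodivisor in $B$.

By Theorem \ref{divisible}, the symbol $[a_1,a_2]$ lies in $nK_1Sp(A)$. Every element of $K_1Sp(A)$ is a symbol, so Lemma \ref{power} gives $y,z\in R$ such that
$$[a_1,a_2]=n[y,z]=[y,z^n]\quad\text{in }K_1Sp(A).$$
By Lemma \ref{lift}, $(a_1,a_2,a_3)\sim(y,z^n,a_3)$ over $B$. Lift the elementary matrix to $R$, and correct the first three entries by multiples of $a_4,\ldots,a_d$. This gives
$$v\sim(y,z^n,a_3,\ldots,a_d)$$
over $R$. The last row is completable by Theorem \ref{suslin}(ii).
\end{proof}

\begin{rem}
The value $n=(d-1)!$ matters only in the last line. For $R$ as in the theorem with $d\geq 3$, and for any even $n>0$ invertible in $k$, the same argument puts an $n$-th power into any unimodular row of length $d$ by elementary operations. Smoothness is used in Proposition \ref{spread}, in the construction of the lattice $M$, and in Theorem \ref{rvdk}. We make no claim for singular threefolds or for non-normal algebras.
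\end{rem}

\end{document}
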